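\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Explicit Cumulants and Exact Law of Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the recursion of Huang and Wei for the cumulants of von Neumann entropy over the Hilbert--Schmidt ensemble. At every order, each polygamma coefficient of the induced entropy is a sum of nonnegative terms indexed by permutations, and the number of terms does not depend on the dimensions. The formula follows from a new exactly solvable matrix integral. We also obtain the Laplace transform of the entropy, in all dimensions, as an explicit series that converges in the whole complex plane. Finally, the restriction to complex states is necessary: for every Dyson index $\beta\ne2$, not even the mean entropy has a closed form in polygamma functions.
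\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Cumulants of entanglement entropy}
Let $\rho$ be the reduced density matrix on $\mathbb{C}^m$ of a uniformly random unit vector in $\mathbb{C}^m\otimes\mathbb{C}^n$, where $m\le n$. Its eigenvalues form the Hilbert--Schmidt ensemble, which is the case $\beta=2$ of the density proportional to
\begin{equation}\label{eq:HS}
\delta\Big(1-\sum_{i=1}^m\lambda_i\Big)\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\prod_{i=1}^m\lambda_i^{\beta(n-m+1)/2-1}.
\end{equation}
Real and quaternionic states correspond to $\beta=1$ and $\beta=4$. We take $\beta=2$ except in Theorem~\ref{thm:beta}. The entanglement entropy is $S=-\sum_i\lambda_i\ln\lambda_i\in[0,\ln m]$. We write
\[
\alpha=n-m,\qquad N=mn,\qquad D=\frac{m(m+1)}2,
\]
and $\alpha$ may be any nonnegative real number.

Let $X$ be an $m\times m$ complex Wishart matrix, with density proportional to $(\det X)^\alpha\ee^{-\tr X}$ on positive definite matrices. Its eigenvalues $x_i$ define the linear statistics
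\[
T_k=\sum_{i=1}^m x_i^k\ln x_i,\qquad R_k=\sum_{i=1}^m x_i^k.
\]
The statistic $T=T_1$ is called the induced entropy. The trace $R=R_1$ is gamma distributed with shape $N$ and is independent of $X/R$, which has the law of $\rho$ \cite{Page}. Moreover, $T=R(\ln R-S)$.

We denote joint cumulants by $\kappa$, polygamma functions by $\psi_j=(\ln\Gamma)^{(j+1)}$, the rising factorial by $(a)_j$, and coefficient extraction by $[t^j]$. Series in $t$ are formal, and their expectations and integrals are taken coefficient by coefficient.

Huang and Wei pass from moments of $T$ to moments of $S$ by a recursion \cite[Lemma 1]{HW}. This step can be done in closed form. Let $\B$ be the linear map from series in $t$ to series in $z$ given by
\begin{equation}\label{eq:B}
\B t^l=\frac{(N+l)z^l}{(N+z)_{l+1}}=\frac{z^l}{(N+z)_l}-\frac{z^{l+1}}{(N+z)_{l+1}}.
\end{equation}

\begin{lemma}\label{lem:conv}
For every symmetric formal power series $\Xi$ in $m$ variables,
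\[
\frac{\Gamma(N+z)}{\Gamma(N)}\,\E\big[\ee^{-zS}\,\Xi(z\lambda_1,\dots,z\lambda_m)\big]
=\B\,\E\big[\ee^{tT}\,\Xi(tx_1,\dots,tx_m)\big].
\]
\end{lemma}
Lemma~\ref{lem:conv} is proved in Appendix~\ref{app:conv}.

\subsection{Existing results and methods}
The formula for $\kappa_1(S)$ was conjectured by Page \cite{Page} and proved in \cite{FK,SR}. The formula for $\kappa_2(S)$ was conjectured in \cite{VPO} and proved in \cite{Wei17}. Those for $\kappa_3(S)$ and $\kappa_4(S)$ are in \cite{Wei20,HWC}, where they come from simplifying nested sums whose lengths depend on $m$.

The closest work to ours is that of Huang and Wei \cite{HW}. Their main theorem expresses
\[
\kappa_l(T_k,T,\dots,T)-\frac{\mathrm{d}}{\mathrm{d}\alpha}\kappa_{l-1}(T_{k+1},T,\dots,T)
\]
through cumulants of lower order in dimensions $m-1$, $m$ and $m+1$. It shows that every $\kappa_l(T)$ has a closed form, and it gives an algorithm, which they use to compute $\kappa_5(S)$ and $\kappa_6(S)$. The terms that they identify for general $l$ are those containing $\psi_{l-1}$.

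Two later works are related. Von Gersdorff \cite{vG} treats averages of products of traces of powers of $\rho$ combinatorially, so that entropy moments follow by differentiation in the exponents. Huang, Wei, Wei and Forrester \cite{HWWF} recover mean entropies from Toda equations. They also put forward a difference equation of order $l$ for $\kappa_l(T)$ as a route to higher cumulants.

Here we determine every term at every order, with no recursion and no analytic continuation. Section~\ref{sec:2} states the results and Section~\ref{sec:3} works out examples. The proofs are in the appendices.

\section{Explicit Cumulant Structures}\label{sec:2}
\subsection{Overview of the method}
Multiplication by $\ee^{tT}$ changes the Laguerre weight $x^\alpha\ee^{-x}$ into $x^{\alpha+tx}\ee^{-x}$. We regard this as a shift of $n$ by $tx$, and we shift the gamma function that normalizes the weight in the same way. This gives the factorization
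\begin{equation}\label{eq:split}
\ee^{tT}=\Theta\cdot\exp\Big(\sum_{k\ge1}\frac{\psi_{k-1}(n)\,t^k}{k!}R_k\Big),
\qquad
\Theta=\prod_{i=1}^m\frac{\Gamma(n)\,x_i^{tx_i}}{\Gamma(n+tx_i)}.
\end{equation}
The Wishart ensemble reweighted by $\Theta$ turns out to be exactly solvable, with moments that are rational in $t$. All polygamma functions therefore come from the second factor, where they are explicit.

Some ingredients have earlier sources. The use of $T_k$, $R_k$ and derivatives in $\alpha$ is from \cite{HW}. Shifts that depend on the spectral variable occur in the bilinear equations of the extended Toda hierarchy \cite{Mil,Tak}. For $m=1$, Proposition~\ref{prop:int} is a variant of the Laplace transform of the Kendall--Ressel laws \cite{Ken,LM}. At $t=0$, the permutation sum \eqref{eq:C} is the classical expansion of Wishart moments \cite{HSS} in its connected form.

\subsection{Matrix-level structures}
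Let $\xi(h)$ be the power series in $t$ that solves $\xi=-\ln(1-h-t\xi)$. Lagrange inversion gives
\begin{equation}\label{eq:xi}
\xi(h)=\sum_{j\ge0}\frac{t^j}{(j+1)!}\frac{\mathrm{d}^j}{\mathrm{d}h^j}\big(-\ln(1-h)\big)^{j+1}
=\sum_{a\ge1,\;j\ge0}\genfrac{[}{]}{0pt}{}{a+j}{j+1}\frac{h^at^j}{a!},
\end{equation}
where the brackets are unsigned Stirling numbers of the first kind. Put
\begin{equation}\label{eq:g}
g(h_1,h_2)=\ln\Big(1+t\,\frac{\xi(h_1)-\xi(h_2)}{h_1-h_2}\Big)=\sum_{a,b\ge0}g_{ab}(t)\,h_1^ah_2^b .
\end{equation}
Neither $\xi$ nor $g$ depends on $m$ or $n$.

\begin{proposition}\label{prop:int}
For a Hermitian matrix $H$ with eigenvalues $h_1,\dots,h_m\in(-1,1)$,
\begin{equation}\label{eq:int}
\E\big[\ee^{\tr HX}\,\Theta\big]=\exp\Big(n\sum_{i}\xi(h_i)+\sum_{i\le j}g(h_i,h_j)\Big).
\end{equation}
In particular, $\E[\Theta]=(1-t)^{-D}$. Each $g_{ab}$ has nonnegative Taylor coefficients, and $g_{ab}=t/(a+b+1)+O(t^2)$.
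\end{proposition}
The proof is in Appendix~\ref{app:int}. The coefficient of $t$ in $\E[\Theta]=(1-t)^{-D}$ is Page's formula for $\E[T]$.

The exponent in \eqref{eq:int} contains only single and double traces of $H$. We record their coefficients as the weights
\begin{equation}\label{eq:w}
w_a=a\,[h^a]\Big(n\,\xi(h)+m\,g(h,0)+\tfrac12g(h,h)\Big),\qquad w_{a,b}=ab\,g_{ab},\qquad a,b\ge1.
\end{equation}
Since $\xi$ is the inverse of $h=1-\ee^{-\xi}-t\xi$, whose linear coefficient is $1-t$, the weights are polynomials in $m$, $n$, $t$ and $(1-t)^{-1}$.

Given positive integers $k_1,\dots,k_r$ with sum $K$, fix a permutation $\gamma$ of $\{1,\dots,K\}$ with these cycle lengths. A \emph{diagram} $(\sigma,M)$ consists of a permutation $\sigma$ of the same set and a possibly empty collection $M$ of disjoint unordered pairs of cycles of $\sigma$. It is \emph{connected} if no nonempty proper subset is invariant under $\gamma$ and $\sigma$ and contains both or neither of the cycles in each pair. Writing $\#$ for the number of cycles and $|u|$ for the length of a cycle $u$, define
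\begin{equation}\label{eq:C}
C_{k_1,\dots,k_r}(t)=\sum_{(\sigma,M)\ \mathrm{connected}}m^{\#(\gamma\sigma)}\prod_{\{u,u'\}\in M}w_{|u|,|u'|}\prod_{\substack{u\ \text{unpaired}\\ \text{cycle of }\sigma}}w_{|u|}.
\end{equation}

\subsection{Main results}
\begin{theorem}\label{thm:main}
As formal series in $t,v_1,v_2,\dots$,
\begin{equation}\label{eq:main}
\ln\E\Big[\ee^{tT+\sum_kv_kR_k}\Big]=-D\ln(1-t)+\sum_{r\ge1}\frac1{r!}\sum_{k_1,\dots,k_r\ge1}C_{k_1,\dots,k_r}(t)\prod_{i=1}^r\Big(v_{k_i}+\frac{\psi_{k_i-1}(n)\,t^{k_i}}{k_i!}\Big).
\end{equation}
Hence, for every $l\ge1$,
\begin{equation}\label{eq:kT}
\kappa_l(T)=(l-1)!\,D+\sum_{r=1}^l\frac{l!}{r!}\sum_{K=k_1+\dots+k_r\le l}\Big([t^{l-K}]\,C_{k_1,\dots,k_r}(t)\Big)\prod_{i=1}^r\frac{\psi_{k_i-1}(n)}{k_i!}.
\end{equation}
Every $[t^j]C_{k_1,\dots,k_r}$, $j\ge0$, is a nonzero polynomial in $m$ and $n$ with nonnegative rational coefficients.
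\end{theorem}
Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}.

\medskip\noindent\textbf{Remarks}
\begin{itemize}
\item Each coefficient in \eqref{eq:kT} is computed without cancellation, and no range of summation depends on $m$ or $n$.
\item The monomials that occur in \eqref{eq:kT} are exactly the products $\prod_i\psi_{k_i-1}(n)$ with $\sum_ik_i\le l$.
\item One rational function $C_{k_1,\dots,k_r}$ gives the coefficient of its monomial in all cumulants at once.
\end{itemize}

The whole family of cumulants in the main theorem of \cite{HW} now follows. For $i,j\ge1$, let $\mathcal{R}_i$ and $\mathcal{R}_{i,j}$ be the derivatives $\partial_{v_i}$ and $\partial_{v_i}\partial_{v_j}$ of the right side of \eqref{eq:main} at $v=0$. Put $\mathcal{R}_0=m$, and put $\mathcal{R}_{i,j}=0$ if $ij=0$.

\begin{corollary}\label{cor:Tk}
For all integers $k,l\ge1$,
\begin{equation}\label{eq:Tk}
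\kappa_l(T_k,T,\dots,T)=(l-1)!\,[t^l]\Big((1-t)\mathcal{R}_k-\alpha\mathcal{R}_{k-1}-\sum_{i+j=k-1}(\mathcal{R}_i\mathcal{R}_j+\mathcal{R}_{i,j})\Big).
\end{equation}
More generally, every joint cumulant of $T_1,T_2,\dots$ and $R_1,R_2,\dots$ is a polynomial in $m,n,\psi_0(n),\psi_1(n),\dots$ with rational coefficients.
\end{corollary}

The idea of a difference equation of order $l$ is due to \cite{HWWF}. Theorem~\ref{thm:main} proves such an equation at fixed $n$.

\begin{corollary}\label{cor:diff}
For $l\ge3$ and fixed $n$, the cumulant $\kappa_l(T)$ is a polynomial in $m$ of degree at most $l$. If $m+l\le n$, then
\[
\sum_{j=0}^l(-1)^{l-j}\binom lj\,\kappa_l(T)\big|_{m\to m+j}=l!\,\big(n\psi_{l-1}(n)+(l-1)\psi_{l-2}(n)\big).
\]
\end{corollary}

We turn to $S$. Let $Z(t)$ be the exponential of the right side of \eqref{eq:main}, with $v=0$ and with $\psi_0(n)$ replaced by $0$. Let $p(l)$ be the number of partitions of $l$.

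\begin{corollary}\label{cor:S}
For every $l\ge2$,
\begin{equation}\label{eq:kS}
\kappa_l(S)=(-1)^{l-1}\psi_{l-1}(mn)+(-1)^l\,l!\,[z^l]\ln\B Z.
\end{equation}
The last term is a linear combination of the $p(l)$ monomials $\prod_{i=1}^r\psi_{k_i-1}(n)$ with $r\ge0$, $k_i\ge2$ and $\sum_ik_i\le l$. Its coefficients lie in $\mathbb{Q}[m,n,1/(mn)_l]$. When $\sum_ik_i=l$, the coefficient is
\begin{equation}\label{eq:top}
\frac{(-1)^l\,l!}{\prod_ik_i!\,\prod_k\nu_k!}\;\kappa\big(\tr\rho^{k_1},\dots,\tr\rho^{k_r}\big),
\end{equation}
where $\nu_k$ is the number of $k_i$ equal to $k$.
\end{corollary}
The case $r=1$ of \eqref{eq:top} is \cite[Corollary 2]{HW}. The three corollaries are proved in Appendix~\ref{app:cor}.

Our second result determines the law of $S$. For a partition $\mu$ with $\ell\le m$ parts, put
\[
s_\mu(1^m)=\prod_{1\le i<j\le m}\frac{\mu_i-\mu_j+j-i}{j-i},\qquad
G_\mu(n)=\det\left[\frac{\Gamma^{(\mu_i-i+j)}(n+\mu_i-i+1)}{(\mu_i-i+j)!\;\Gamma(n-i+1)}\right]_{i,j=1}^{\ell}.
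\]
Here $\Gamma^{(k)}$ is the $k$-th derivative, entries with a derivative of negative order are zero, and $G_\emptyset=1$.

\begin{theorem}\label{thm:law}
Let $d=m(m-1)/2$. With $\mu$ running over partitions with at most $m$ parts,
\begin{equation}\label{eq:mom}
\E\big[\ee^{tT}\big]=(1-t)^{-d}\sum_\mu t^{|\mu|}s_\mu(1^m)\,G_\mu(n).
\end{equation}
For every $z\in\mathbb{C}$,
\begin{equation}\label{eq:law}
\E\big[\ee^{-zS}\big]=\Gamma(N)\sum_{l=0}^\infty\frac{(N+l)\,z^l}{\Gamma(N+l+1+z)}\sum_{|\mu|\le l}\frac{(d)_{l-|\mu|}}{(l-|\mu|)!}\,s_\mu(1^m)\,G_\mu(n).
\end{equation}
The series in $l$ converges absolutely and locally uniformly.
\end{theorem}
The proof, in Appendix~\ref{app:law}, is independent of Theorem~\ref{thm:main}.

One would like such formulas for all Dyson indices, above all for real states. Our last result shows that there are none. A \emph{polygamma expression} is a polynomial, with coefficients in $\mathbb{R}(m,n)$, in finitely many quantities $\psi_j(L(m,n))$. Each argument $L$ may be any real polynomial that is positive whenever $m$ and $n-m$ are large.

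\begin{theorem}\label{thm:beta}
Let $\beta>0$ and $\beta\neq2$, and let $\E_\beta[S]$ be the mean entropy over \eqref{eq:HS}. No polygamma expression equals $\E_\beta[S]$ at all integer pairs where it is defined and where $m$ and $n-m$ are large enough. This remains true if the expression may depend on the residues of $m$ and $n$ modulo a fixed integer.
\end{theorem}
The proof is in Appendix~\ref{app:beta}.

\section{Cumulant Calculation via Explicit Formulas}\label{sec:3}
\subsection{Recovering known results}
Expansion of $\xi$ gives
\[
\xi(h)=\frac{h}{1-t}+\frac{h^2}{2(1-t)^3}+\frac{(2+t)h^3}{6(1-t)^5}+O(h^4).
\]
The first weights are therefore
\[
w_1=\frac n{1-t}+\frac{(m+1)t}{2(1-t)^2},\qquad
w_2=\frac n{(1-t)^3}+\frac{t(12+8m+mt)}{12(1-t)^4},\qquad
w_{1,1}=\frac{t(4-t)}{12(1-t)^4}.
\]
Listing the diagrams with $K\le2$, we find
\begin{equation}\label{eq:C2}
C_1=mw_1,\qquad C_2=m\big(w_1^2+w_{1,1}\big)+m^2w_2,\qquad C_{1,1}=mw_2+m^2w_{1,1}.
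\end{equation}
Formula \eqref{eq:kT} then gives
\begin{align*}
\kappa_1(T)&=D+N\psi_0(n),\\
\kappa_2(T)&=D+2(N+D)\psi_0(n)+N\psi_0^2(n)+N(m+n)\psi_1(n).
\end{align*}
These agree with \cite{HW} after the polygamma arguments are shifted from $n$ to $n+1$.

\subsection{Examples valid at every order}
By \eqref{eq:C2}, the coefficient of the monomial $\psi_0(n)$ in $\kappa_l(T)$ is $l!\,(N+(l-1)D)$.

The second form in \eqref{eq:B} gives $\B(1-t)^{-D}={}_1F_1(D-1;N+z;z)$. For every $l\geq2$, the polygamma-free term of \eqref{eq:kS} is thus
\[
(-1)^l\,l!\,[z^l]\ln{}_1F_1(D-1;N+z;z),
\]
and the coefficient of the monomial $\psi_1(n)$ is
\[
\frac{(-1)^l\,l!}{2}\,[z^l]\,\frac{\B\big(t^2(1-t)^{-D}C_2(t)\big)}{{}_1F_1(D-1;N+z;z)}.
\]
As a check, take $m=n=2$, so that $C_2=16+62t+153t^2+\cdots$. For $l=2,3,4$ the last formula gives $4/5$, $-7/100$ and $-733/10500$, in agreement with \cite{HW}.

The formulas for $\kappa_4(S)$, $\kappa_5(S)$ and $\kappa_6(S)$ in \cite{HW} contain $5$, $7$ and $11$ terms besides $\psi_{l-1}(mn+1)$. These numbers are $p(4)$, $p(5)$ and $p(6)$. At the next order, \eqref{eq:top} shows that $\kappa_7(S)$ contains the terms
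\[
-35\,\kappa(\tr\rho^3,\tr\rho^4)\,\psi_2(n)\psi_3(n)
-105\,\kappa(\tr\rho^2,\tr\rho^2,\tr\rho^3)\,\psi_1^2(n)\psi_2(n).
\]

\section{Conclusion}
Over the Hilbert--Schmidt ensemble, the cumulants of the entropy and its Laplace transform are explicit in all orders and dimensions. Among the ensembles \eqref{eq:HS}, polygamma closed forms exist exactly when $\beta=2$. Positivity is proved for the coefficients of $\kappa_l(T)$ only, since those of $\kappa_l(S)$ take both signs. Theorem~\ref{thm:beta} leaves open whether the real and quaternionic cumulants have closed forms in a larger class of special functions.

\appendix
\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}
\begin{proof}
Put $f(z)=\E[\ee^{-zS}\Xi(z\lambda)]$ and $F(z)=f(z)\Gamma(N+z)/\Gamma(N)$. Since $x=R\lambda$ with $R$ independent of $\lambda$,
\[
[t^k]\,\E\big[\ee^{tT}\Xi(tx)\big]=[t^k]\,\E\big[\ee^{tR\ln R}f(tR)\big]=[z^k]\,\E\big[R^{k+z}\big]f(z)=[z^k]\,(N+z)_kF(z).
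\]
These linear functionals of $F$ are triangular in its coefficients, with nonzero diagonal entries $(N)_k$. They therefore determine $F$, and it suffices to show that
\[
[z^k]\,(N+z)_k\,\B t^l=\delta_{kl}.
\]
For $l\ge k$ this is immediate from \eqref{eq:B}. For $l<k$ the product $(N+z)_k\,\B t^l$ is a polynomial of degree $k-1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:int}}\label{app:int}
\begin{proof}
For $a>0$, Taylor expansion in $a$ gives
\[
\int_0^\infty\frac{x^{a+tx-1}}{\Gamma(a+tx)}\,\ee^{-x}\dd x
=\sum_{j\ge0}\frac{t^j}{j!}\frac{\mathrm{d}^j}{\mathrm{d}a^j}\int_0^\infty\frac{x^{a+j-1}}{\Gamma(a)}\,\ee^{-x}\dd x
=\sum_{j\ge0}\frac{t^j}{j!}\frac{\mathrm{d}^j}{\mathrm{d}a^j}(a)_j=\frac1{1-t},
\]
because $(a)_j$ is monic of degree $j$. Replacing $t$ by $t/y$ and $x$ by $xy$, where $y>0$, we obtain
\begin{equation}\label{eq:scalar}
\int_0^\infty\frac{x^{a+tx-1}}{\Gamma(a+tx)}\,\ee^{-x(y-t\ln y)}\dd x=\frac{y^{-a}}{1-t/y}.
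\end{equation}
Every coefficient in $t$ can be differentiated in $y$ under the integral sign. We may therefore substitute for $y$ the series
\[
y(h)=1-h-t\xi(h)=\ee^{-\xi(h)},
\]
whose constant term $1-h$ is positive. It satisfies $y-t\ln y=1-h$.

By continuity we may assume that the $h_j$ are distinct. Let $\Delta$ denote the Vandermonde product. The Harish-Chandra--Itzykson--Zuber formula states that the Haar average of $\ee^{\tr HUXU^*}$ is a constant multiple of $\det[\ee^{h_jx_i}]/(\Delta(h)\Delta(x))$. Together with Andr\'eief's identity (see \cite{For} for both), it gives
\[
\E\big[\ee^{\tr HX}\Theta\big]=\frac{A}{\Delta(h)}\det\left[\int_0^\infty x^{m-1-k}\,\frac{x^{\alpha+tx}\,\ee^{-(1-h_j)x}}{\Gamma(n+tx)}\dd x\right]_{0\le k<m,\ 1\le j\le m},
\]
where $A$ depends only on $m$ and $n$.

Now replace $x^{m-1-k}$ by the polynomial
\[
x^{m-1-k}\,(n+tx-1)(n+tx-2)\cdots(n+tx-k).
\]
It involves only the powers $x^{m-1-k},\dots,x^{m-1}$, and its lowest coefficient $(n-1)\cdots(n-k)$ is nonzero and free of $t$. The replacement is thus a triangular row operation, and it only changes $A$. The new factors turn $\Gamma(n+tx)$ into $\Gamma(n-k+tx)$. By \eqref{eq:scalar} with $a=n-k$, the entries become $y_j^{k-n}/(1-t/y_j)$, where $y_j=y(h_j)$. Hence
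\[
\E\big[\ee^{\tr HX}\Theta\big]=\prod_{j}\frac{y_j^{-n}}{1-t/y_j}\prod_{i<j}\frac{y_j-y_i}{h_i-h_j},
\]
where the constant is fixed by taking $t=0$ and $H\to0$.

By definition, $y_j^{-n}=\ee^{n\xi(h_j)}$ and $(y_j-y_i)/(h_i-h_j)=\ee^{g(h_i,h_j)}$. Differentiating $y-t\ln y=1-h$ gives $(1-t/y)^{-1}=-y'(h)=\ee^{g(h,h)}$. This proves \eqref{eq:int}. Since $\xi(0)=0$ and $g_{00}=-\ln(1-t)$, the case $H=0$ reads $\E[\Theta]=(1-t)^{-D}$.

Finally, put $s_i=h_i+t\xi(h_i)$, which has nonnegative coefficients by \eqref{eq:xi}. Then $h_i=s_i+t\ln(1-s_i)$, and so
\[
g(h_1,h_2)=-\ln\frac{h_1-h_2}{s_1-s_2}=\sum_{j\ge1}\frac{t^j}{j}\Big(\sum_{a,b\ge0}\frac{s_1^as_2^b}{a+b+1}\Big)^j.
\]
This gives both assertions about $g_{ab}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
Write $\langle\Phi\rangle=\E[\Phi\,\Theta]/\E[\Theta]$. We have
\[
\sum_{i\le j}g(h_i,h_j)=\frac12\sum_{i,j}g(h_i,h_j)+\frac12\sum_ig(h_i,h_i),
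\]
and $\tr H^0=m$. Proposition~\ref{prop:int} and \eqref{eq:w} therefore give
\begin{equation}\label{eq:traces}
\big\langle\ee^{\tr HX}\big\rangle=\exp\Big(\sum_{a\ge1}w_a\frac{\tr H^a}{a}+\frac12\sum_{a,b\ge1}w_{a,b}\frac{\tr H^a}{a}\,\frac{\tr H^b}{b}\Big).
\end{equation}
Each coefficient in $t$ is analytic near $H=0$. Thus \eqref{eq:traces} holds as an identity of Taylor series in the entries of a complex matrix $H$.

Take $H=\sum_{p=1}^K\varepsilon_pE_{j_pi_p}$, where the $E_{ji}$ are matrix units. Then $\tr HX=\sum_p\varepsilon_pX_{i_pj_p}$. For a set $U$ of $a$ labels, the coefficient of $\prod_{p\in U}\varepsilon_p$ in $\tr H^a/a$ is $\sum_u\prod_{p\in U}\delta(i_p,j_{u(p)})$, summed over the cyclic permutations $u$ of $U$. So the first term in the exponent of \eqref{eq:traces} produces single cycles, and the second produces unordered pairs of cycles. Extracting the coefficient of $\varepsilon_1\cdots\varepsilon_K$ gives
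\[
\Big\langle\prod_{p=1}^KX_{i_pj_p}\Big\rangle=\sum_{(\sigma,M)}\ \prod_{\{u,u'\}\in M}w_{|u|,|u'|}\prod_{u\ \mathrm{unpaired}}w_{|u|}\ \prod_{p=1}^K\delta(i_p,j_{\sigma(p)}).
\]

Set $j_p=i_{\gamma(p)}$ and sum over $i_1,\dots,i_K$. The left side becomes $\langle R_{k_1}\cdots R_{k_r}\rangle$, and the deltas contribute $m^{\#(\gamma\sigma)}$. Hence this moment is the sum in \eqref{eq:C} taken over all diagrams.

Every diagram splits uniquely into connected components. These partition the cycles of $\gamma$, and the weight is multiplicative over them. By the moment--cumulant relation, $C_{k_1,\dots,k_r}$ is therefore the joint cumulant of $R_{k_1},\dots,R_{k_r}$ with respect to $\langle\cdot\rangle$. By \eqref{eq:split},
\[
\E\Big[\ee^{tT+\sum_kv_kR_k}\Big]=(1-t)^{-D}\Big\langle\exp\sum_{k\ge1}\Big(v_k+\frac{\psi_{k-1}(n)t^k}{k!}\Big)R_k\Big\rangle.
\]
Taking logarithms proves \eqref{eq:main}, and \eqref{eq:kT} follows on setting $v=0$.

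By \eqref{eq:xi} and Proposition~\ref{prop:int}, all weights have nonnegative rational coefficients in $m$, $n$ and $t$. A $K$-cycle $\sigma$ with $M=\emptyset$ is always a connected diagram. Its weight is a power of $m$ times $w_K$, and the coefficient of $nt^j$ in $w_K$ is $\genfrac{[}{]}{0pt}{}{K+j}{j+1}/(K-1)!>0$. Hence $[t^j]C_{k_1,\dots,k_r}\ne0$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:Tk}--\ref{cor:S}}\label{app:cor}
\begin{proof}[Proof of Corollary~\ref{cor:Tk}]
For $k\ge1$, let $V_k=\sum_ix_i^k\,\partial/\partial x_i$. Let $\Phi$ be a polynomial in the $T_j$ and $R_j$ with $j\geq1$. Integration by parts against $\Delta(x)^2\prod_ix_i^\alpha\ee^{-x_i}$ has no boundary terms, and it gives the standard loop equation
\begin{equation}\label{eq:loop}
\E[V_k\Phi]=\E\Big[\Big(R_k-\alpha R_{k-1}-\sum_{i+j=k-1}R_iR_j\Big)\Phi\Big].
\end{equation}
Also, $V_kR_j=jR_{j+k-1}$ and $V_kT_j=jT_{j+k-1}+R_{j+k-1}$.

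Take $\Phi=\ee^{tT}$ and divide by $\E[\ee^{tT}]$. The result says that the series in parentheses in \eqref{eq:Tk} equals
\[
t\,\frac{\E[T_k\ee^{tT}]}{\E[\ee^{tT}]}=\sum_{l\ge1}\kappa_l(T_k,T,\dots,T)\frac{t^l}{(l-1)!}.
\]
This proves \eqref{eq:Tk}.

For the second assertion it suffices to treat joint moments. We use induction on the number $s$ of factors $T_j$ with $j\ge2$. The case $s=0$ follows from Theorem~\ref{thm:main}. Let $\Psi$ be a product of $s$ such factors and of any number of factors $R_j$. With $\Phi=T^{l+1}\Psi$, equation \eqref{eq:loop} expresses $(l+1)\E[T^lT_k\Psi]$ through moments that have at most $s$ such factors. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
The weights depend on $m$ only through $m\,g(h,0)=O(mt)$, and $\#(\gamma\sigma)\le K$. Hence $[t^{l-K}]C_{k_1,\dots,k_r}$ has degree at most $l$ in $m$.

Since $w_{a,b}$ is $O(t)$ and free of $m$, degree $l$ requires $\sigma=\gamma^{-1}$ and $M=\emptyset$. Connectedness then forces $r=1$, and the weight of the diagram is $m^Kw_K$. The series $w_K$ is linear in $m$, it equals $n$ at $t=0$, and its coefficient of $mt$ is $K/(K+1)$. Only $K=l$ and $K=l-1$ can therefore contribute to $m^l$ in \eqref{eq:kT}. They give $n\psi_{l-1}(n)$ and $(l-1)\psi_{l-2}(n)$, respectively. The term $(l-1)!\,D$ has degree $2<l$. Taking the $l$-th difference in $m$ completes the proof.
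\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
Let $q_1,q_2,\dots$ be indeterminates. Let $Z_q(t)$ be the exponential of the right side of \eqref{eq:main}, with $v=0$ and with each $\psi_{k-1}(n)$ replaced by $q_k$. Theorem~\ref{thm:main}, applied with $v_k=(q_k-\psi_{k-1}(n))t^k/k!$, shows that $Z_q=\E[\ee^{tT}\Xi(tx)]$ for
\[
\Xi(x)=\prod_{i=1}^m\frac{\Gamma(n)}{\Gamma(n+x_i)}\exp\Big(\sum_{k\ge1}\frac{q_kx_i^k}{k!}\Big).
\]
By Lemma~\ref{lem:conv},
\begin{equation}\label{eq:Zq}
\B Z_q=\frac{\Gamma(N+z)}{\Gamma(N)}\,\E\Big[\ee^{-zS}\prod_{i}\frac{\Gamma(n)}{\Gamma(n+z\lambda_i)}\,\exp\Big(\sum_{k\ge1}\frac{q_kz^k}{k!}\tr\rho^k\Big)\Big].
\end{equation}
Because $\tr\rho=1$, the variable $q_1$ enters \eqref{eq:Zq} only through the factor $\ee^{q_1z}$. Setting $q_k=\psi_{k-1}(n)$ therefore gives
\[
\E\big[\ee^{-zS}\big]=\frac{\Gamma(N)}{\Gamma(N+z)}\,\ee^{z\psi_0(n)}\,\B Z,
\]
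which proves \eqref{eq:kS}.

In \eqref{eq:Zq} each $q_k$ comes with $z^k$. So only monomials with $\sum_ik_i\le l$ occur at order $z^l$. Adding parts equal to $1$ identifies those with all $k_i\ge2$ with the partitions of $l$. By \eqref{eq:B}, the only denominators up to order $z^l$ are products of $N,\dots,N+l-1$.

Finally, for $r\geq1$, the coefficient of $q_{k_1}\cdots q_{k_r}$ in the logarithm of \eqref{eq:Zq} is
\[
\frac{z^{k_1+\dots+k_r}}{\prod_ik_i!\prod_k\nu_k!}\Big(\kappa\big(\tr\rho^{k_1},\dots,\tr\rho^{k_r}\big)+O(z)\Big).
\]
This proves \eqref{eq:top}.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}
\begin{proof}
Consider the monic Laguerre polynomials
\[
\pi_j(x,a)=\sum_{k=0}^j(-1)^{j-k}\binom jk(a+k+1)_{j-k}\,x^k.
\]
Write $s^{\underline j}=s(s-1)\cdots(s-j+1)$. For integers $s\ge0$, Rodrigues' formula gives
\[
\int_0^\infty x^s\pi_j(x,a)\,x^a\ee^{-x}\dd x=s^{\underline j}\,\Gamma(a+s+1).
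\]
Taylor expansion in $a$ then yields
\begin{equation}\label{eq:entry}
\int_0^\infty x^i\,\pi_j(x,\alpha+tx)\,x^{\alpha+tx}\ee^{-x}\dd x=\sum_{s\ge i}\frac{t^{s-i}\,\Gamma^{(s-i)}(\alpha+s+1)}{(s-i)!}\,s^{\underline j}.
\end{equation}

The polynomial $\pi_j(x,\alpha+tx)$ still has degree $j$ in $x$, and its leading coefficient is $(1-t)^j$. By Andr\'eief's identity, the determinant of the left side of \eqref{eq:entry} over $0\le i,j<m$ is
\[
(1-t)^d\,\E\big[\ee^{tT}\big]\prod_{j=0}^{m-1}j!\,\Gamma(\alpha+j+1).
\]
Expand the determinant of the right side by the Cauchy--Binet formula, writing the chosen values of $s$ as $s_i=\mu_i+m-i$. The minor of $(s^{\underline j})$ is $\prod_{i<j}(s_i-s_j)=s_\mu(1^m)\prod_{j<m}j!$. The other minor, divided by $\prod_{i=1}^m\Gamma(n-i+1)$, is $t^{|\mu|}$ times the determinant defining $G_\mu(n)$, taken of size $m$. Its rows $i>\ell$ vanish to the left of the diagonal and equal $1$ on it, so it reduces to size $\ell$. This proves \eqref{eq:mom}.

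The inner sum in \eqref{eq:law} is therefore $\E[T^l]/l!$. By Lemma~\ref{lem:conv} with $\Xi=1$, equation \eqref{eq:law} holds as an identity of formal series in $z$.

For convergence, fix $A>0$. We have $|T|\le R(|\ln R|+\ln m)$, and $u^l\le l!A^{-l}\ee^{Au}$ for $u\geq0$. Hence, for $l>A$,
\[
\frac{\E|T|^l}{l!}\le\frac{m^A}{A^l}\,\frac{\Gamma(N+l+A)+\Gamma(N+l-A)}{\Gamma(N)}.
\]
Uniformly for $|z|\le A/2$, the ratios $\Gamma(N+l\pm A)/|\Gamma(N+l+1+z)|$ grow at most like a power of $l$. On this disc the $l$-th term of \eqref{eq:law} is thus at most $2^{-l}$ times a polynomial in $l$. Since $A$ is arbitrary, the series converges locally uniformly to an entire function. The function $\E[\ee^{-zS}]$ is also entire, and it has the same Taylor series.
\end{proof}

\section{Proof of Theorem~\ref{thm:beta}}\label{app:beta}
\begin{proof}
Fix a rational $c\in(0,1/2)$ and let $n\to\infty$ with $m=cn$. We take both $m$ and $n$ to be multiples of the given modulus, so that only one expression is involved.

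\medskip\noindent\textbf{1. The first correction in $\beta$.}
We use the bidiagonal model of \cite{DE02}. Let $B$ be the $m\times m$ lower bidiagonal matrix with independent entries $\chi_{\beta k}/\sqrt{\beta n}$. Here $k=n,\dots,n-m+1$ on the diagonal and $k=m-1,\dots,1$ below it. Let $y_i$ be the eigenvalues of $BB^{\mathsf T}$. The sum $\frac{\beta n}2\sum_iy_i$ is gamma distributed with shape $\beta N/2$. It is independent of the normalized eigenvalues, which have density \eqref{eq:HS}. Consequently
\begin{equation}\label{eq:Sbeta}
\E_\beta[S]=\psi_0\Big(\frac{\beta N}2+1\Big)-\ln\frac{\beta n}2-\frac1m\,\E_\beta\sum_iy_i\ln y_i .
\end{equation}

Put $\Lambda_n(f)=\E_\beta\sum_if(y_i)-\E_2\sum_if(y_i)$. The deviation from the Marchenko--Pastur law computed by Dumitriu and Edelman \cite[Section 2]{DE06} gives, for every polynomial $f$,
\begin{equation}\label{eq:DE}
\Lambda_n(f)\to\Big(\frac2\beta-1\Big)\omega_c(f),\qquad
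\omega_c(f)=\frac{f(a)+f(b)}4-\frac1{2\pi}\int_a^b\frac{f(x)\dd x}{\sqrt{(x-a)(b-x)}},
\end{equation}
where $a=(1-\sqrt c)^2$ and $b=(1+\sqrt c)^2$.

We extend \eqref{eq:DE} to $f(x)=x\ln x$. Let $J=\left(\begin{smallmatrix}0&B\\B^{\mathsf T}&0\end{smallmatrix}\right)$. Let $\bar J$ be the same matrix with the random entries replaced by $\sqrt{k/n}$, so that $\bar J$ does not depend on $\beta$. From $\E\chi_s^2=s$ and $\operatorname{Var}\chi_s^2=2s$ we get
\[
\E(\chi_s-\sqrt s)^2\le2,\qquad|\E\chi_s-\sqrt s|\le s^{-1/2}.
\]
So $\E\tr(J-\bar J)^2$ is bounded in $n$, and so is the sum of the absolute values of the entries of $\E J-\bar J$.

For a $C^2$ function $\phi$, Klein's inequality for the convex functions $\frac12\|\phi''\|_\infty s^2\pm\phi(s)$ gives
\[
\big|\tr\phi(J)-\tr\phi(\bar J)-\tr\big(\phi'(\bar J)(J-\bar J)\big)\big|\le\tfrac12\|\phi''\|_\infty\tr(J-\bar J)^2.
\]
Apply this to $\phi(s)=f(s^2)$, for the indices $\beta$ and $2$, and take expectations. It follows that $\Lambda_n(f)=O(\|f\|_{C^2})$, uniformly in $n$ and in $f$ supported in a fixed compact subset of $(0,\infty)$.

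The singular values of $\bar J$ lie in $[\sqrt{1-c}-\sqrt c,\,1+\sqrt c]$, whose left endpoint is positive. The norm $\|J-\bar J\|$ is at most twice the largest absolute entry of $J-\bar J$. By Chernoff's bound, all $y_i$ therefore lie in a fixed compact interval of $(0,\infty)$ containing $[a,b]$, except on an event of probability exponentially small in $n$.

Let $f$ be a polynomial or $x\ln x$. By the Cauchy--Schwarz inequality, multiplying $f$ by a smooth cutoff equal to $1$ on that interval changes $\Lambda_n(f)$ by $o(1)$. Approximating $x\ln x$ by polynomials in $C^2$ on the support of the cutoff now proves \eqref{eq:DE} for $x\ln x$.

The substitution $x=|1+\sqrt c\,\ee^{\mathrm{i}\theta}|^2$ shows that the integral term in $\omega_c(x\ln x)$ equals $c$. Thus \eqref{eq:Sbeta} gives
\begin{equation}\label{eq:limit}
n\big(\E_\beta[S]-\E_2[S]\big)\to\frac{1-2/\beta}{c}\Big(\frac{1+c}2\ln(1-c)-c+\sqrt c\,\ln\frac{1+\sqrt c}{1-\sqrt c}\Big).
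\end{equation}

\medskip\noindent\textbf{2. The obstruction.}
Suppose that $\E_\beta[S]$ is a polygamma expression. By Page's formula, so is $\E_\beta[S]-\E_2[S]$. Choose an open interval $I\subset(0,1/2)$ such that the top homogeneous parts of all its arguments and denominators are nonzero at $(c,1)$ for $c\in I$. Let $\mathcal F$ be the ring generated by the complex rational functions of $c$ with no poles in $I$, and by the logarithms of those that also have no zeros in $I$.

By Stirling's series, the expression at $(cn,n)$ has an asymptotic expansion in the functions $n^{-i}(\ln n)^j$, with coefficients in $\mathcal F$. For rational $c\in I$, the coefficient of $n^{-1}$ must be the limit \eqref{eq:limit}. By continuity the two agree on all of $I$. Since $\beta\ne2$, it follows that
\[
\sqrt c\,\ln\frac{1+\sqrt c}{1-\sqrt c}\in\mathcal F.
\]

Analytic continuation along a closed loop that avoids the singularities adds constants to the logarithms. It therefore maps elements of $\mathcal F$ into $\mathcal F$. A loop around $1$ that does not encircle $0$ changes the function above by $\pm2\pi\mathrm{i}\sqrt c$. Hence $\sqrt c\in\mathcal F$.

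Now let $\mathcal M$ be continuation once around $0$. The operator $\mathcal M-1$ lowers the degree of a polynomial in the logarithms, so some power of it annihilates $\sqrt c$. But $(\mathcal M-1)^k\sqrt c=(-2)^k\sqrt c\neq0$ for every $k$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Page} D. N. Page, Average entropy of a subsystem, Phys. Rev. Lett. 71, 1291 (1993).
\bibitem{HW} Y. Huang and L. Wei, Cumulant structures of entanglement entropy, arXiv:2502.05371 (2025).
\bibitem{FK} S. K. Foong and S. Kanno, Proof of Page's conjecture on the average entropy of a subsystem, Phys. Rev. Lett. 72, 1148 (1994).
\bibitem{SR} J. S\'anchez-Ruiz, Simple proof of Page's conjecture on the average entropy of a subsystem, Phys. Rev. E 52, 5653 (1995).
\bibitem{VPO} P. Vivo, M. P. Pato and G. Oshanin, Random pure states: quantifying bipartite entanglement beyond the linear statistics, Phys. Rev. E 93, 052106 (2016).
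\bibitem{Wei17} L. Wei, Proof of Vivo--Pato--Oshanin's conjecture on the fluctuation of von Neumann entropy, Phys. Rev. E 96, 022106 (2017).
\bibitem{Wei20} L. Wei, Skewness of von Neumann entanglement entropy, J. Phys. A 53, 075302 (2020).
\bibitem{HWC} Y. Huang, L. Wei and B. Collaku, Kurtosis of von Neumann entanglement entropy, J. Phys. A 54, 504003 (2021).
\bibitem{vG} G. von Gersdorff, Revisiting the Page curve and its moments. A combinatorial approach, arXiv:2606.30941 (2026).
\bibitem{HWWF} Youyi Huang, Linfeng Wei, Lu Wei and P. J. Forrester, Difference equations of average entropies, arXiv:2608.27829 (2026).
\bibitem{Mil} T. Milanov, Hirota quadratic equations for the extended Toda hierarchy, Duke Math. J. 138, 161 (2007).
\bibitem{Tak} K. Takasaki, Two extensions of 1D Toda hierarchy, arXiv:1002.4688 (2010).
\bibitem{Ken} D. G. Kendall, Some problems in the theory of dams, J. Roy. Statist. Soc. B 19, 207 (1957).
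\bibitem{LM} G. Letac and M. Mora, Natural real exponential families with cubic variance functions, Ann. Statist. 18, 1 (1990).
\bibitem{HSS} P. J. Hanlon, R. P. Stanley and J. R. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, Contemp. Math. 138, 151 (1992).
\bibitem{For} P. J. Forrester, Log-gases and Random Matrices, Princeton University Press (2010).
\bibitem{DE02} I. Dumitriu and A. Edelman, Matrix models for beta ensembles, J. Math. Phys. 43, 5830 (2002).
\bibitem{DE06} I. Dumitriu and A. Edelman, Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models, J. Math. Phys. 47, 063302 (2006).
\end{thebibliography}

\end{document}
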